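# A short proof that specialization maps of Dynkin quiver Grassmannians are canonical and surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli, Esposito, Fang and Fourier proved that the specialization map between the integral cohomology rings of two quiver Grassmannians of Dynkin type is independent of all choices, and that it is surjective in type A. We prove both statements by one induction on direct summands, using linear algebra and the Thom isomorphism. The same proof gives surjectivity in types D and E.

## 1. Introduction

Let $Q$ be a finite quiver and $M$ a finite-dimensional complex representation of $Q$. The quiver Grassmannian $\mathrm{Gr}_e(M)$ is the variety of subrepresentations of $M$ with dimension vector $e$. It is closed in the product of ordinary Grassmannians
$$\Gamma_e(M)=\prod_{i\in Q_0}\mathrm{Gr}_{e_i}(M_i),$$
so there is a restriction map
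$$r_M:H^*(\Gamma_e(M);\mathbb Z)\longrightarrow H^*(\mathrm{Gr}_e(M);\mathbb Z).$$

Fix a dimension vector $d$. Let $R$ be the space of representations of $Q$ on the vector spaces $\mathbb C^{d_i}$, with its action of $G=\prod_i GL_{d_i}(\mathbb C)$. For $M,N\in R$, write $M\le_{\deg}N$ if $N\in\overline{GM}$. The varieties $\mathrm{Gr}_e(x)$, for $x\in R$, all lie in the same product $\Gamma=\prod_i\mathrm{Gr}_{e_i}(\mathbb C^{d_i})$. They are the fibres of the proper map
$$\pi:\mathcal X=\{(U,x)\in\Gamma\times R: U\in \mathrm{Gr}_e(x)\}\longrightarrow R .$$

An *exit path* is a path $\gamma:[0,1]\to R$ with $\gamma(t)\in\overline{G\gamma(t')}$ whenever $t\le t'$. Continuing cohomology classes of the fibres along an exit path from $N$ to $M$ gives a *specialization map* $H^*(\mathrm{Gr}_e(N);\mathbb Z)\to H^*(\mathrm{Gr}_e(M);\mathbb Z)$. The definition is recalled in Section 4.

### Previous results

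Lanini and Strickland [LS] proved that specialization is surjective for PBW degenerations of the flag variety. Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] proved that $r_M$ is surjective when $\mathrm{Ext}^1(M,M)=0$. The best previous result on specialization is the following.

**Theorem** (Cerulli Irelli, Esposito, Fang, Fourier [CEFF, Theorem 1.1]). *Let $Q$ be a Dynkin quiver and $M\le_{\deg}N$.*

*(i) All exit paths from $N$ to $M$ give the same specialization map.*

*(ii) If $Q$ has type A, this map is surjective.*

The proof of (i) in [CEFF] rests on Zwara's theorem [Z] that the orbit closures are unibranch. The proof of (ii) uses Bongartz's description of minimal degenerations [B], together with the reduction theorems and affine pavings of [CEFR]. From these it constructs an affine paving of a one-parameter family for each minimal degeneration. Types D and E are left open. I know of no other proof of the theorem.

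### What is new

**Theorem A.** *If $Q$ is a Dynkin quiver of any type, then $r_M$ is surjective for all $M$ and $e$.*

**Theorem B.** *Let $Q$ be a Dynkin quiver of any type and let $M\le_{\deg}N$. There is a unique map*
$$c_{N,M}:H^*(\mathrm{Gr}_e(N);\mathbb Z)\to H^*(\mathrm{Gr}_e(M);\mathbb Z)\qquad\text{with}\qquad c_{N,M}\circ r_N=r_M .$$
*It is a surjective homomorphism of graded rings, and it has the following properties.*

*(a) If $M'\le_{\deg}M$, then $c_{M,M'}\circ c_{N,M}=c_{N,M'}$. Also $c_{0,M}=r_M$. For $g\in G$, the map $c_{gM,M}$ is the isomorphism induced by $g:\mathrm{Gr}_e(M)\to\mathrm{Gr}_e(gM)$. Thus the cohomology rings along an orbit are canonically identified, and $c_{N,M}$ depends only on the isomorphism classes of $M$ and $N$.*

*(b) The specialization map along every exit path from $N$ to $M$ is $c_{N,M}$.*

*(c) Let $\Omega\subset R$ be an open set containing $M$ and $N$, such that restriction from $\pi^{-1}(\Omega)$ to $\mathrm{Gr}_e(N)$ is an isomorphism on cohomology. Then $c_{N,M}$ is the composite*
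$$H^*(\mathrm{Gr}_e(N);\mathbb Z)\cong H^*(\pi^{-1}(\Omega);\mathbb Z)\to H^*(\mathrm{Gr}_e(M);\mathbb Z).$$

Parts (b) and (c) are the two descriptions of specialization given in [CEFF]. So Theorem B contains the whole theorem above, over $\mathbb Z$, and extends (ii) to types D and E.

It is observed in [CEFF, §4] that, once (i) is known, surjectivity of all specialization maps is equivalent to surjectivity of all the maps $r_M$. Theorem A in type A is obtained there as a corollary. We prove Theorem A directly, and then (i) follows along with (ii). The proof needs no unibranchness, minimal degenerations, one-parameter families or affine pavings, and it quotes no result of [CEFF] or [CEFR].

### The idea

Write $M=L\oplus I$ with $I$ indecomposable and $\mathrm{Ext}^1(M,I)=0$. In type A, $I$ has finitely many subrepresentations $J$. Each stratum $\{U:U\cap I=J\}$ is a vector bundle over a quiver Grassmannian of $L$. Its Thom class is given by the top Chern class of the bundle $U\mapsto\mathrm{Hom}(U,I/J)$, and this Chern class comes from $\Gamma_e(M)$. Induction finishes the proof. In types D and E, $J$ moves in a compact manifold, and we integrate over that manifold.

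The stratification goes back to Caldero and Chapoton [CC] and is developed in [CEFR]. When $L=0$, our argument reduces to the diagonal argument of Ellingsrud and Strømme [ES], which [CEFR] used for the rigid case. The new point is that the same Chern class also works on each stratum of a possibly singular quiver Grassmannian.

## 2. Standard tools

### Topology

Complex algebraic sets carry the classical topology. Pairs of them can be triangulated. Hence their cohomology is finitely generated, and a class that vanishes on a compact algebraic subset vanishes on a neighbourhood of it. Besides the Künneth formula and the exact sequence of a pair, we use three textbook facts; see [MS, §§9, 10, 14] and [H, §4.D].

**(T1)** The ring $H^*(\Gamma_e(M);\mathbb Z)$ is torsion-free. It is generated by the Chern classes of the tautological subbundles $\mathcal U_i$.

**(T2)** (Thom isomorphism.) Let $q:T\to B$ be a complex vector bundle of rank $m$ over a compact algebraic set. If $\tau\in H_c^{2m}(T)$ has integral $1$ on every fibre, then $\alpha\mapsto\tau\cdot q^*\alpha$ is an isomorphism $H^*(B)\to H_c^{*+2m}(T)$.

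**(T3)** (Localized Euler class.) Let $s$ be a section of a complex vector bundle $E$ of rank $n$ on $S$. Pulling back the Thom class of $E$ along $s$ gives a class
$$\theta\in H^{2n}(S,\,S\setminus s^{-1}(0)).$$
It maps to $c_n(E)\in H^{2n}(S)$, and its formation commutes with restriction. If $S$ is a complex manifold of dimension $n$, and $s$ is holomorphic with exactly one zero, at which its derivative is invertible, then $\int_S\theta=1$.

### Quiver representations

We use two textbook facts.

**(Q1)** For representations $V,W$ there is Ringel's exact sequence [R1]
$$0\to \mathrm{Hom}(V,W)\to C^0(V,W)\xrightarrow{\ \delta\ }C^1(V,W)\to\mathrm{Ext}^1(V,W)\to0,$$
where
$$C^0(V,W)=\bigoplus_{i}\mathrm{Hom}_{\mathbb C}(V_i,W_i),\qquad C^1(V,W)=\bigoplus_{a:i\to j}\mathrm{Hom}_{\mathbb C}(V_i,W_j),$$
and $\delta(\psi)_a=W_a\psi_i-\psi_jV_a$.

**(Q2)** The indecomposable representations of a Dynkin quiver can be numbered $I_1,I_2,\dots$ so that $\mathrm{Ext}^1(I_k,I_l)=0$ for $k\le l$. (The Auslander–Reiten quiver is finite and has no oriented cycles, and any numbering that increases along its arrows works; see [R2, §2.4].)

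Fact (Q2) is our only use of the Dynkin hypothesis. The next lemma is also well known (compare [CR] and [CEFR]), and we include its proof.

**Lemma.** *Suppose that $\mathrm{Ext}^1(V,W)=0$.*

*(a) The spaces $\mathrm{Hom}(U,W/J)$, for $(U,J)\in\mathrm{Gr}_e(V)\times\mathrm{Gr}_f(W)$, form an algebraic vector bundle of constant rank. Its Chern classes are restrictions of classes on $\Gamma_e(V)\times\Gamma_f(W)$.*

*(b) If $V=W$, then $\mathrm{Gr}_f(W)$ is a compact complex manifold of pure dimension. Its tangent space at $J$ is $\mathrm{Hom}(J,W/J)$.*

*Proof.* (a) The natural maps $C^k(V,W)\to C^k(U,W/J)$ are surjective and commute with $\delta$. By (Q1), $\delta$ is surjective for $(V,W)$, so it is surjective for $(U,W/J)$.

The spaces $C^k(U,W/J)$ make sense for arbitrary graded subspaces $U$ and $J$. They therefore form vector bundles $\mathcal C^k$ on $\Gamma_e(V)\times\Gamma_f(W)$. Over $\mathrm{Gr}_e(V)\times\mathrm{Gr}_f(W)$, the map $\delta:\mathcal C^0\to\mathcal C^1$ is a surjection of vector bundles. Its kernel is the required bundle, and its total Chern class is the restriction of $c(\mathcal C^0)\,c(\mathcal C^1)^{-1}$.

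(b) Fix $J$ and split $W=J\oplus W/J$ as a graded vector space, so that
$$W_a=\begin{pmatrix}J_a&h_a\\0&(W/J)_a\end{pmatrix}.$$
The graphs of the maps $\psi\in C^0(J,W/J)$ form a chart of $\Gamma_f(W)$ around $J$. The graph of $\psi$ is a subrepresentation exactly when
$$\delta(\psi)_a-\psi_jh_a\psi_i=0\qquad\text{for every arrow }a:i\to j.$$
The linear part of these equations is $\delta$, which is surjective by the proof of (a). The implicit function theorem gives the claim. ∎

## 3. Proof of Theorem A

In Steps 1–4, cohomology has coefficients in $\mathbb F_p$, for an arbitrary prime $p$. Step 5 passes to $\mathbb Z$.

Put $X=\mathrm{Gr}_e(M)$ and $\Gamma=\Gamma_e(M)$. Call a cohomology class on a closed subset of $X$ *ambient* if it is the restriction of a class on $\Gamma$. We prove that every class on $X$ is ambient, for all $e$, by induction on $\dim M$. The case $M=0$ is trivial.

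Let $M\neq0$. Take the indecomposable summand $I$ of $M$ that comes last in the numbering of (Q2). Then
$$M=L\oplus I,\qquad \mathrm{Ext}^1(M,I)=0 .$$
So the Lemma applies to each of the pairs $(M,I)$, $(L,I)$ and $(I,I)$.

### Step 1. The strata

For a dimension vector $f$, put $|f|=\sum_i f_i$ and
$$T_f=\{U\in X:\ U\cap I\text{ has dimension vector }f\}.$$
Each function $\dim(U_i\cap I_i)$ is upper semicontinuous. So $\overline{T_f}\setminus T_f$ meets only strata $T_{f'}$ with $|f'|>|f|$. List the nonempty strata in order of non-increasing $|f|$. Then the union of any initial segment of the list is closed.

Let $Y$ be such a union and let $T=T_f$ be its last stratum. There is an exact sequence
$$H_c^*(T)\xrightarrow{\ \iota\ }H^*(Y)\longrightarrow H^*(Y\setminus T).$$
It suffices to prove the following.

**Claim.** *Every class in the image of $\iota$ is ambient.*

Indeed, suppose that all classes on $Y\setminus T$ are ambient. By exactness, any class on $Y$ is then the sum of an ambient class and a class in the image of $\iota$. So, given the Claim, all classes on $Y$ are ambient. Starting from the empty set and adding one stratum at a time, we reach $X$.

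To describe $T$, put
$$P=\mathrm{Gr}_f(I),\qquad B=\mathrm{Gr}_{e-f}(L)\times P .$$
For $U\in T$, let $J=U\cap I$ and let $K$ be the image of $U$ in $L$. Then $U/J\subset K\oplus I/J$ projects isomorphically onto $K$. So it is the graph of a unique $\varphi\in\mathrm{Hom}(K,I/J)$, and
$$U=\{(k,v)\in K\oplus I:\ v+J=\varphi(k)\}.\tag{1}$$
Conversely, (1) defines a point of $T$ for any $(K,J)\in B$ and any such $\varphi$. Both constructions are continuous, because kernels and images of linear maps of constant rank vary continuously. By part (a) of the Lemma,
$$q:T\to B,\qquad U\mapsto (K,J),$$
is therefore a vector bundle with fibre $\mathrm{Hom}(K,I/J)$.

### Step 2. A section and its zeros

Let $E$ be the vector bundle on $Y\times P$ with fibre $\mathrm{Hom}(U,I/J)$ at $(U,J)$, and let $n$ be its rank. It has the section
$$s(U,J):\quad U\hookrightarrow L\oplus I\longrightarrow I\longrightarrow I/J .$$
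We show that the zero set of $s$ is the image of the embedding
$$z:B\to T\times P,\qquad z(K,J)=(K\oplus J,\ J).$$
Clearly $s$ vanishes on $z(B)$. Conversely, suppose $s(U,J)=0$. Then $U\subset L\oplus J$, so $U\cap I\subset J$. Since $U\in Y$, we have $\dim(U\cap I)\ge|f|=\dim J$. Hence $U\cap I=J$, and so $U=(U\cap L)\oplus J$.

By (T3), $s$ gives a class $\theta$ supported on the compact set $z(B)$, which lies in the open subset $T\times P$ of $Y\times P$. We also write $\theta$ for the resulting class in $H_c^{2n}(T\times P)$. Its image in $H^{2n}(Y\times P)$ is $c_n(E)$.

### Step 3. Integrating over $P$ gives the Thom class

By part (b) of the Lemma, $P$ is a compact complex manifold. For an algebraic set $S$, evaluation on the fundamental class of $P$ defines
$$\int_P:\ H^*(S\times P)=H^*(S)\otimes H^*(P)\longrightarrow H^*(S),$$
and likewise with compact supports. This operation is $H^*(S)$-linear. It commutes with restriction in $S$ and with extension by zero from open subsets of $S$. Put
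$$\tau=\int_P\theta\ \in H_c^*(T).$$
We show that $\tau$ has integral $1$ on each fibre $F=q^{-1}(K,J)=\mathrm{Hom}(K,I/J)$.

By Step 2, the restriction of $s$ to the complex manifold $F\times P$ has exactly one zero, namely $(0,J)$. Split $I=J\oplus I/J$ as a graded vector space. A point of $F\times P$ near $(0,J)$ is a pair $(U,J')$, where $U$ is given by $\varphi$ as in (1), and $J'$ is the graph of some $\psi:J\to I/J$. Use the isomorphisms of graded vector spaces
$$K\oplus J\to U,\quad (k,j)\mapsto(k,j,\varphi(k)),$$
$$I/J'\to I/J,\quad (j,w)+J'\mapsto w-\psi(j).$$
They identify $E$ locally with a holomorphic subbundle of the trivial bundle with fibre $C^0(K\oplus J,I/J)$. The section becomes
$$s(U,J')(k,j)=\varphi(k)-\psi(j).$$
The tangent space of $P$ at $J$ is $\mathrm{Hom}(J,I/J)$. So the derivative of $s$ at its zero is the isomorphism
$$\mathrm{Hom}(K,I/J)\oplus\mathrm{Hom}(J,I/J)\to\mathrm{Hom}(K\oplus J,I/J),\qquad(\varphi,\psi)\mapsto(\varphi,-\psi).$$
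By (T3), $\int_F\tau=\int_{F\times P}\theta=1$. Now (T2) gives
$$H_c^*(T)=\tau\cdot q^*H^*(B).\tag{2}$$

### Step 4. Proof of the Claim

First, the map
$$z^*:H^*(\Gamma\times P)\to H^*(B)=H^*(\mathrm{Gr}_{e-f}(L))\otimes H^*(P)$$
is surjective. To see this, note that its image is a graded subring containing $1\otimes H^*(P)$. Let $\mathcal K_i$ and $\mathcal J_i$ be the tautological subbundles on the two factors of $B$. Since $z^*\mathcal U_i=\mathcal K_i\oplus\mathcal J_i$, the image also contains
$$c(\mathcal K_i)=z^*c(\mathcal U_i)\cdot c(\mathcal J_i)^{-1}.$$
The Chern classes of the $\mathcal K_i$ generate $H^*(\mathrm{Gr}_{e-f}(L))$, by (T1) and the induction hypothesis for $L$. This proves surjectivity.

By (2), every element of $H_c^*(T)$ therefore has the form $\tau\cdot q^*z^*\beta$ with $\beta\in H^*(\Gamma\times P)$.

On $T\times P$, the classes $\beta|_{T\times P}$ and $(q^*z^*\beta)\otimes1$ have the same restriction to $z(B)$. Hence they agree on a neighbourhood of $z(B)$. Since $\theta$ is supported on $z(B)$, excision shows that their products with $\theta$ are equal. Integrating over $P$ gives
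$$\tau\cdot q^*z^*\beta=\int_P\theta\cdot\beta|_{T\times P},$$
and hence
$$\iota(\tau\cdot q^*z^*\beta)=\int_P c_n(E)\cdot\beta|_{Y\times P}.$$
By part (a) of the Lemma, $c_n(E)$ is the restriction of a class $\varepsilon\in H^*(\Gamma\times P)$. So the right side is the restriction to $Y$ of $\int_P\varepsilon\beta\in H^*(\Gamma)$. This proves the Claim and completes the induction over $\mathbb F_p$.

### Step 5. Integer coefficients

Let $u\in H^*(X;\mathbb Z)$ and let $p$ be a prime. We have shown that the reduction of $u$ modulo $p$ is the restriction of a class in $H^*(\Gamma;\mathbb F_p)$. By (T1), that class lifts to some $a\in H^*(\Gamma;\mathbb Z)$. Then $u-r_M(a)$ reduces to zero modulo $p$, so it is divisible by $p$.

Thus the finitely generated abelian group $D=\operatorname{coker}r_M$ satisfies $D=pD$ for every prime $p$. Hence $D=0$. ∎

## 4. Proof of Theorem B

Cohomology now has integer coefficients. Let $\mathcal H=\bigoplus_k R^k\pi_*\mathbb Z$. Since $\pi$ is proper, the stalk of this sheaf at $x\in R$ is $H^*(\mathrm{Gr}_e(x))$, by proper base change [KS, §2.5–2.6]. A class $a\in H^*(\Gamma)$ pulls back to $\mathcal X$. It therefore defines a global section $\tilde a$ of $\mathcal H$, whose germ at $x$ is $r_x(a)$.

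**Construction and surjectivity.** The group $G$ is connected, so it acts trivially on $H^*(\Gamma)$. Hence
$$g^*\circ r_{gx}=r_x\qquad(g\in G,\ x\in R),\tag{3}$$
and $\ker r_x$ depends only on the orbit of $x$.

Suppose that $r_N(a)=0$. Then $\tilde a$ vanishes on a neighbourhood of $N$. This neighbourhood meets the orbit of $M$, so $r_M(a)=0$. Thus $\ker r_N\subset\ker r_M$.

By Theorem A, $r_N$ is surjective. So there is a unique map $c_{N,M}$ with $c_{N,M}\circ r_N=r_M$, and it is a homomorphism of graded rings. It is surjective because $r_M$ is.

**Proof of (a).** Each identity follows from this uniqueness. For the second, use that $r_0$ is the identity. For the third, use (3).

**Proof of (b).** Let $\gamma$ be an exit path from $N$ to $M$. Specialization along $\gamma$ extends a germ $u\in\mathcal H_N$ to a section $\sigma$ of $\gamma^*\mathcal H$ on $[0,1]$ and returns $\sigma(1)$; see [Tr]. Such an extension exists: write $u=r_N(a)$ and take $\gamma^*\tilde a$.

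Let $\sigma$ be any extension. By Theorem A, $\sigma$ is locally of the form $\gamma^*\tilde b$ with $b\in H^*(\Gamma)$. Choose $0=t_0<\dots<t_m=1$ so that $\sigma$ has this form on each interval $[t_k,t_{k+1}]$. The defining property of the maps $c$ gives
$$\sigma(t_{k+1})=c_{\gamma(t_k),\gamma(t_{k+1})}\big(\sigma(t_k)\big).$$
By (a), $\sigma(1)=c_{N,M}(u)$.

**Proof of (c).** The pullback of $a\in H^*(\Gamma)$ to $\pi^{-1}(\Omega)$ restricts to $r_N(a)$ and $r_M(a)$ on the two fibres. So the composite in (c) sends $r_N(a)$ to $r_M(a)$, and it equals $c_{N,M}$. ∎

## 5. A remark on other quivers

Section 3 proves that $r_M$ is surjective for any finite quiver, provided that
$$M=M^{(1)}\oplus\dots\oplus M^{(m)}\qquad\text{with}\qquad \mathrm{Ext}^1(M^{(k)},M^{(l)})=0\ \text{ for }k\le l .$$
One takes $I=M^{(m)}$ and inducts on $m$. The case $m=1$ recovers the result of [CEFR] for rigid representations.

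Some hypothesis on $M$ is needed. For the Kronecker quiver, let $M$ be given by the two endomorphisms $\mathrm{id}$ and $\mathrm{diag}(0,1)$ of $\mathbb C^2$. Then $\mathrm{Gr}_{(1,1)}(M)$ consists of two points, so $r_M$ is not surjective in degree $0$.
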